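\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\tensor}{\otimes}
\newcommand{\op}{\mathcal}
\newcommand{\cdc}{,\dots,}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Stirling Modules and the Growth of Graph Homology in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study commutative graph homology in a fixed genus $g\geq 2$ as the number $n$ of markings grows. For each prime $p>g+1$ we prove that the normalized mod $p$ Betti numbers converge, and that as $p\to\infty$ the limits tend to the $\ell^2$-Betti numbers of Outer space relative to its boundary. We then show that these $\ell^2$-Betti numbers all vanish in genus $3$, and that for every $g\geq 3$ they vanish in a range of top degrees whose length is of order $g/\log g$. In particular, in even genus $g\geq 4$ almost none of the homology lies in the top degree.
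\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size and location of commutative graph homology when the genus $g$ is fixed and the number $n$ of markings is large. The homology in question is the reduced homology of the moduli space $\Delta_{g,n}$ of tropical curves, a cell complex of dimension $n+3g-4$. Rationally it computes the top weight cohomology of $\op{M}_{g,n}$ \cite{CGP}.

In genus $1$ it lies in the top degree and has rank $(n-1)!/2$ for $n\geq 3$ \cite{CGP}, and Ward \cite{Ward} split it into summands whose ranks are Stirling numbers. In genus $2$ it lies in the top two degrees \cite{Chan}, and large families of classes are known \cite{GH}. There are machine calculations for small $n$ in genus $2$ and $3$ \cite{BCGY1,BCGY2}. For arbitrary $g\geq 2$, Chan, Faber, Galatius and Payne \cite{CFGP} found the reduced Euler characteristic. For large $n$ it is
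\begin{equation}\label{euler}
\widetilde\chi(\Delta_{g,n})=(-1)^n\frac{B_g}{g(g-1)}\,N_{g,n},\qquad\text{where}\quad N_{g,n}:=\frac{(n+g-2)!}{(g-2)!}
\end{equation}
and $B_g$ is a Bernoulli number. For even $g$ this forces homology of size at least a constant times $N_{g,n}$, without saying in which degree. For odd $g$ it is zero.

We show that the individual Betti numbers are governed, at the scale $N_{g,n}$, by a single complex which does not involve $n$. Take the graph complex in genus $g$ with no markings, but identify the fundamental group of each graph with the free group $F_g$, and allow square summable chains. Let $b_e^{(2)}(g)$ be the von Neumann dimension, over $\Out(F_g)$, of its homology on graphs with $e$ edges. These are the $\ell^2$-Betti numbers of the simplicial completion of Outer space relative to its boundary.

\begin{theorem}\label{growth}
Fix $g\geq 2$ and $e$. For every prime $p>g+1$ the limit
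\[
b_e(g;p)=\lim_{n\to\infty}\frac{\beta_{n+e-1}(\Delta_{g,n};\Fp)}{N_{g,n}}
\]
exists, and $b^{(2)}_e(g)\leq b_e(g;p)\leq b_e^{(2)}(g)+K/\log p$ for a constant $K$ depending only on $g$. Consequently
\begin{equation}\label{rational}
\limsup_{n\to\infty}\frac{\beta_{n+e-1}(\Delta_{g,n};\Q)}{N_{g,n}}\leq b_e^{(2)}(g).
\end{equation}
\end{theorem}

The top degree corresponds to $e=3g-3$. In genus $2$ the only non-zero $\ell^2$-Betti number is the top one, so the picture resembles that of genus $1$. Our other two theorems show that it changes from genus $3$ on.

\begin{theorem}\label{three}
We have $b_e^{(2)}(3)=0$ for all $e$. Hence the total rational Betti number of $\Delta_{3,n}$ is $o((n+1)!)$.
\end{theorem}

\begin{theorem}\label{top}
Let $g\geq 3$ and let $c$ be an integer with $0\leq c\leq g/(10^4\log 2g)$. Then $b^{(2)}_{3g-3-c}(g)=0$. Hence
\[
\beta_{n+3g-4-c}(\Delta_{g,n};\Q)=o(N_{g,n})\qquad\text{as }n\to\infty.
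\]
\end{theorem}

The constant $10^4$ is crude, but $c=0$ is allowed for every $g\geq 3$. Comparing with Equation \ref{euler}, we see that in each even genus $g\geq 4$ the proportion of the homology lying in these top degrees tends to zero. Theorem \ref{three} is hard to detect in the available data. According to \cite[Table 1]{BCGY2}, the top Betti number of $\Delta_{3,n}$ divided by $(n+1)!$ is about $0.022$, $0.019$, $0.016$, $0.015$ for $n=5,6,7,8$.

We do not determine all the numbers $b_e^{(2)}(g)$ when $g\geq 4$, and we do not prove that Equation \ref{rational} is always an equality. In Subsection \ref{conjsec} we conjecture that the bulk of the homology lies in degree $n+5g/2-3$.

The proofs start from the spectral sequence of Turchin and Willwacher \cite{TW} and of Bibby, Chan, Gadish and Yun \cite{BCGY2}, recalled in Section \ref{coeffsec}. It trades the markings for a representation of $\Out(F_g)$. In Section \ref{stirsec} we study closely related representations of $\Aut(F_g)$, whose layers are counted by Stirling numbers, and show that modulo $p$ they are built almost entirely from regular representations of large finite quotients. Section \ref{growthsec} deduces Theorem \ref{growth} using L\"uck's approximation theorem. The idea that large algebraic representations should approximate $\ell^2$-Betti numbers appears, for subgroups of algebraic groups, in \cite{GS}. Theorem \ref{three} is proved in Section \ref{threesec}: a second moment estimate gives $b_6^{(2)}(3)\leq 1/120$, while a theorem of Fisher and Ng \cite{FN} shows that this number is a multiple of $1/96$. In Section \ref{topsec} we carry the vanishing to higher genus, using the fact that a nearly trivalent graph has many disjoint subgraphs of genus $3$. Two combinatorial lemmas are proved in the Appendix.

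\subsection*{Conventions}
The symbol $\beta_i$ denotes a reduced Betti number. We write $x^{\overline{j}}=x(x+1)\cdots(x+j-1)$, so that $N_{g,n}=(g-1)^{\overline n}$. The rose with $g\geq 2$ petals is $R$, its fundamental group is $F=\langle a_1\cdc a_g\rangle$, and $\Gamma=\Out(F)$. A field is \emph{good} if its characteristic is $0$ or greater than $g+1$. Filtrations are finite, and their successive quotients are called layers. Half-edges are called flags. The letter $K$ stands for a constant which depends only on $g$ and may change from line to line.

\section{Graph Complexes with Coefficients}\label{coeffsec}

The material in this section is essentially known. We include proofs because we need it over all good fields.

\subsection{Framed graphs}
A \emph{core graph} is a finite connected graph in which every vertex has valence at least $2$. Loops and multiple edges are allowed. It is \emph{stable} if every valence is at least $3$, and its genus is its first Betti number. A \emph{framing} of a graph $G$ of genus $g$ is a homotopy class of homotopy equivalences $R\to G$. (This is called a marking in \cite{CV}, a word we reserve for marked points.) The group $\Gamma$ acts simply transitively on the framings of $G$.

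\begin{definition}
Let $\op{C}_e=\bigoplus_G \det(E(G))$, where $G$ runs over isomorphism classes of framed stable graphs of genus $g$ with $e$ edges and $\det(E(G))$ is the top exterior power of $\Z^{E(G)}$. The differential is the signed sum of the contractions of edges which are not loops. For a $k\Gamma$-module $V$, with $k$ a good field, put
\[
\op{C}(V)=\op{C}\tensor_{\Z\Gamma}V\qquad\text{and}\qquad h_e(V)=\dim_k H_e(\op{C}(V)).
\]
\end{definition}

The automorphism group of a stable graph of genus $g$ embeds in $GL_g(\Z)$, so its order is invertible in every good field. Thus $\op{C}\tensor k$ is a bounded complex of finitely generated projective $k\Gamma$-modules, and $V\mapsto\op{C}(V)$ is exact. If $V$ has a filtration with layers $V_i$, and if $V'\subset V$ is a submodule, it follows that
\begin{equation}\label{subadd}
h_e(V)\leq\sum_i h_e(V_i),\qquad h_e(V)\leq K\dim V,\qquad h_e(V')\leq h_e(V)+K\dim (V/V').
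\end{equation}

Completing $\op{C}\tensor\mathbb{C}$, with the framed graphs orthonormal, gives a complex of Hilbert $\Gamma$-modules in which the orbit of $G$ has von Neumann dimension $1/|\Aut(G)|$. We define $b_e^{(2)}(g)$ to be the von Neumann dimension of its reduced homology in degree $e$.

A cut point of a graph is a point whose removal disconnects it. Graphs with a cut point span a subcomplex of $\op{C}$, and we denote the quotient by $\overline{\op{C}}$. The next lemma is the framed form of a theorem of Conant, Gerlits and Vogtmann \cite{CGV}.

\begin{lemma}\label{cut}
For a good field $k$, the map $\op{C}\tensor k\to\overline{\op{C}}\tensor k$ is a homotopy equivalence of complexes of $k\Gamma$-modules.
\end{lemma}
\begin{proof}
Both complexes are bounded and projective, so it suffices to show that the kernel is acyclic. Filter it by the number of non-separating edges. The associated graded splits over the framed graph $G_0$ obtained by contracting all separating edges, and $G_0$ has at least one cut vertex. For a cut vertex $v$, let $X_v$ be the simplicial complex of pairwise compatible partitions of $\pi_0(G_0\setminus v)$ into two non-empty sets. The summand of $G_0$ is, up to a shift, the tensor product of the augmented chain complexes of the $X_v$. A partition which isolates one component is compatible with all others, so each $X_v$ is a cone.
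\end{proof}

For example, in genus $2$ only the theta graph survives in $\overline{\op{C}}$. So $b_3^{(2)}(2)=1/12$, and the other $b^{(2)}_e(2)$ vanish.

\subsection{Forgetting markings}
An \emph{$m$-pointed core graph} is a core graph $P$ with a map $\{1\cdc m\}\to V(P)$ whose image contains every vertex of valence $2$. Define $\op{C}^m$ and $\op{C}^m(V)$ as above, using framed $m$-pointed core graphs of genus $g$. Let $D_n\subset R^n$ be the locus where two coordinates agree. Homotopy equivalences of $R$ act on the pair $(R^n,D_n)$, so its homology is a $\Gamma$-module.

\begin{proposition}[cf.\ \cite{TW,BCGY2}]\label{forget}
Let $k$ be a good field and $V$ a $k\Gamma$-module. There are spectral sequences
\begin{align}
E^2_{e,j}=H_e\big(\op{C}(H_j(R^m;k)\tensor V)\big)&\ \Longrightarrow\ H_{e+j}(\op{C}^m(V)),\label{ss1}\\
E^2_{e,j}=H_e\big(\op{C}(H_j(R^n,D_n;k))\big)&\ \Longrightarrow\ \widetilde H_{e+j-1}(\Delta_{g,n};k).\label{ss2}
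\end{align}
\end{proposition}
\begin{proof}
Erasing the bivalent vertices of $P$ gives a stable graph $P_0$. The framed $m$-pointed core graphs over a given framed $P_0$ are the cells of $P_0^m$, subdivided along the diagonals. Filter by the number of edges of $P_0$. Contracting an edge with a bivalent endpoint preserves $P_0$ and gives the cellular boundary. The remaining contractions give the cellular maps $P_0^m\to (P_0/f)^m$. This proves (\ref{ss1}).

By \cite[Theorem 1.1(4)]{CGP}, the closure in $\Delta_{g,n}$ of the locus of curves with a separating edge is contractible. The cells outside it are indexed by the $n$-pointed core graphs $P$ with no cut point and with distinct marked points. Each cell is an open simplex of dimension $|E(P)|-1$ modulo $\Aut(P)\subset\Aut(P_0)$, whose order is invertible in $k$. So the relative cellular chain complex is, up to a shift by one, the quotient of $\op{C}^n(k)$ spanned by these graphs. The same filtration gives (\ref{ss2}) with $\overline{\op{C}}$ in place of $\op{C}$, and we apply Lemma \ref{cut}.
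\end{proof}

\section{Stirling Modules}\label{stirsec}

In this section we study the coefficients in (\ref{ss2}) through a based version of them. Fix a prime $p$, let $k=\overline{\mathbb{F}}_p$, and put $H=H_1(F;k)$.

\subsection{Definition and splitting}
\begin{definition}
Let $A_n\subset R^n$ be the locus where some coordinate is the vertex of $R$. The $n$th \emph{Stirling module} is the $\Aut(F)$-module $M_n=H_n(R^n,D_n\cup A_n;k)$. We set $M_0=k$.
\end{definition}

These modules were studied for surfaces by Moriyama \cite{Mor}, and their description by Hopf algebras is standard; see \cite{BCGY1,GH}. Let us recall it. Suppose that $\gamma_1\cdc\gamma_t$ are based loops, and that $u_1\cdc u_t$ are words which together use each of the letters $1\cdc n$ once. Consider the region of $[0,1]^n$ where the coordinates in each $u_i$ increase in the order of that word, and map those coordinates to $R$ by $\gamma_i$. With the orientation of the cube, this defines a class $[\gamma_1|u_1]\cdots[\gamma_t|u_t]\in M_n$. The pair $(R^n,D_n\cup A_n)$ has relative cells only in dimension $n$, and they are the classes $[a_1|u_1]\cdots[a_g|u_g]$. In particular $\dim M_n=g^{\overline n}$ and $M_1=H$. Subdividing and reflecting the regions gives
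\begin{equation}\label{hopf}
[\gamma\gamma'|u]=\sum_{u=vw}[\gamma|v][\gamma'|w],\qquad
[\gamma|u][\gamma|v]=\sum_{w}[\gamma|w],\qquad
[\gamma^{-1}|u]=(-1)^{|u|}[\gamma|\overline{u}],
\end{equation}
where the middle sum is over the shuffles of $u$ and $v$, and $\overline u$ is the reverse of $u$.

For every cocommutative Hopf algebra $U$, the group $\Aut(F)$ acts on $U^{\tensor g}$ by operators built from the structure maps of $U$. Equation \ref{hopf} says that $M_n$ is dual to the multilinear part of $U^{\tensor g}$ when $U=T(x_1\cdc x_n)$ is the free associative algebra on primitive generators.

\begin{lemma}\label{split}
For $a\geq 1$ and $b\geq 0$, the module $M_{a+b}$ has a filtration with layers $M_a\tensor M_s$, $0\leq s\leq b$, in which $M_a\tensor M_s$ occurs $\binom{b}{s}a^{\overline{b-s}}$ times.
\end{lemma}
\begin{proof}
Let $U=T(X\sqcup Y)$ with $|X|=a$ and $|Y|=b$. For $x\in X$ and a word $w=y_1\cdots y_j$ in $Y$, put $z_{w,x}=[y_1,[\dots[y_j,x]\dots]]$. Let $Z$ be the set of these primitive elements. Multiplication $T(Z)\tensor T(Y)\to U$ is bijective (Lazard elimination), because $z_{w_1,x_1}\cdots z_{w_r,x_r}w$ is $w_1x_1\cdots w_rx_rw$ plus words in which letters of $X$ have moved to the left.

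Filter $U$ increasingly by the degree in the factor $T(Y)$. Since $yz_{w,x}=z_{w,x}y+z_{yw,x}$, this is a filtration of Hopf algebras, and the associated graded is the tensor product of the Hopf algebras $T(Z)$ and $T(Y)$. So $U^{\tensor g}$ has an $\Aut(F)$-stable filtration with associated graded $T(Z)^{\tensor g}\tensor T(Y)^{\tensor g}$.

The multilinear part of this module splits according to the set of $s$ letters used in the second factor and the set of generators $z_{w,x}$ used in the first. The latter contains one generator for each $x\in X$, and the $a$ words $w$ use up the other $b-s$ letters of $Y$. There are $a^{\overline{b-s}}$ ways to choose these words. Each summand is dual to $M_a\tensor M_s$.
\end{proof}

Taking $b=1$ gives the recursion for the Stirling numbers $s_{n,j}$ of the first kind, which are the ranks appearing in \cite{Ward}.

\begin{corollary}\label{stirling}
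The module $M_n$ has a filtration with layers $H^{\tensor j}$, in which $H^{\tensor j}$ occurs $|s_{n,j}|$ times.
\end{corollary}

The Torelli subgroup acts trivially on these layers, so this filtration is too fine for our purpose. Taking $a$ and $b$ of equal size retains much more. Call a module \emph{monomial} if it is a tensor product of Stirling modules.

\begin{lemma}\label{factors}
Let $E$ be monomial and let $\epsilon>0$. For all large $n$, the module $M_n$ has a filtration in which the layers of the form $E\tensor W$, with $W$ monomial, have total dimension at least $(1-\epsilon)\dim M_n$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{split} with $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$. The layers $M_a\tensor M_s$ account for a proportion
\[
\binom{b}{s}\frac{g^{\overline s}\,a^{\overline{b-s}}}{(g+a)^{\overline b}}\ \longrightarrow\ \pi(s):=\frac{g^{\overline s}}{s!}\,2^{-g-s}\qquad (n\to\infty)
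\]
of the dimension. Here $\pi$ is a probability distribution with $\pi(s)>0$ for all $s\geq 0$. Split the factor $M_a$ in the same way, and continue for a fixed number $t$ of steps. The resulting layers have the form $M_{n'}\tensor M_{s_t}\tensor\dots\tensor M_{s_1}$. If layers are weighted by dimension, then as $n\to\infty$ the distribution of $(s_1\cdc s_t)$ tends to that of $t$ independent samples from $\pi$. When $t$ is large, these samples include the indices of all factors of $E$, with multiplicity, with probability greater than $1-\epsilon$.
\end{proof}

\subsection{Finite quotients}
Let $I\subset kF$ be the augmentation ideal, and for $d\geq 1$ put $F_{(d)}=\{x\in F: x-1\in I^{d+1}\}$. The groups $F/F_{(d)}$ are finite $p$-groups, and every finite $p$-quotient of $F$ factors through one of them. Let $Q_d$ and $\Phi_d$ be the images of $\Aut(F)$ in $\Aut(F/F_{(d)})$ and in $\Out(F/F_{(d)})$. Then $\Phi_d=Q_d/J_d$, where $J_d$ is the $p$-group of inner automorphisms. We use three standard facts.
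\begin{enumerate}
\item We have $Q_1=\Phi_1\subset GL_g(\Fp)$, and the kernel of $Q_d\to Q_1$ is a $p$-group.
\item We have $|J_d|\to\infty$, since $F$ is residually a $p$-group and has trivial center.
\item The kernels of $\Gamma\to\Phi_d$ have trivial intersection. Indeed, finite $p$-quotients separate the conjugacy classes of $F$ \cite[Section I.4]{LS}, and an automorphism preserving every conjugacy class is inner \cite{Gro}.
\end{enumerate}
Recall also that $k\Phi\tensor W$ is free whenever $\Phi$ is a finite group and $W$ is a $k\Phi$-module. If $\Psi\to\Phi$ is a surjection of finite groups whose kernel is a $p$-group, then $k\Psi$ is filtered by copies of $k\Phi$.

The following is a mod $p$ analogue of the main theorem of \cite{Mor}.

\begin{lemma}\label{faithful}
The action of $\Aut(F)$ on $M_d$ factors through $Q_d$. If $d\geq 2$, no non-trivial element of $Q_d$ acts on $M_1\tensor\dots\tensor M_d$ by a scalar.
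\end{lemma}
\begin{proof}
Extend $[\gamma|u]$ linearly in $\gamma$. By Equation \ref{hopf},
\[
[(\gamma_1-1)\cdots(\gamma_j-1)\,|\,u]=\sum[\gamma_1|u_1]\cdots[\gamma_j|u_j],
\]
summed over the factorizations of $u$ into $j$ non-empty words. This vanishes for $j>|u|$, which proves the first claim. When $u=12\cdots j$ and the $\gamma_i$ run over the generators of $F$, the resulting $g^j$ vectors are non-zero and have disjoint supports in our basis of $M_j$. So $x\mapsto[x|12\cdots j]$ is injective on $I^j/I^{j+1}$. These maps therefore embed $I/I^{d+1}$ equivariantly in $M_1\oplus\dots\oplus M_d$, and $Q_d$ acts faithfully on this sum.

An element which is scalar on the tensor product is scalar on each factor. The layers of $M_2$ are $H$ and $H^{\tensor 2}$, so its scalar on $H$ is $1$. By Corollary \ref{stirling} all its scalars are then $1$.
\end{proof}

\begin{proposition}\label{regular}
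Let $d\geq 2$ and $\epsilon>0$. For all large $n$, the module $M_n$ has a filtration in which the layers isomorphic to $kQ_d$ have total dimension at least $(1-\epsilon)\dim M_n$.
\end{proposition}
\begin{proof}
Put $E=M_1\tensor\dots\tensor M_d$ and $r=|Q_d|$. We first show that high tensor powers of $E$ are almost free, by a classical argument (cf.\ \cite{BK}). Since $k$ is infinite, Lemma \ref{faithful} gives a vector $v\in E$ whose $r$ translates $qv$ span distinct lines. The tensors $(qv)^{\tensor r}$ are linearly independent, because a product of $r$ linear forms can be chosen to vanish on all but any given one of them. Free $kQ_d$-modules are injective, so $E^{\tensor r}\cong kQ_d\oplus E'$ for some $E'$. Then $E^{\tensor rt}$ is the sum of $(E')^{\tensor t}$ and a free module. Fix $t$ so that $(E')^{\tensor t}$ accounts for less than $\epsilon/2$ of the dimension.

Now apply Lemma \ref{factors} to $E^{\tensor rt}$ and $\epsilon/2$. By Corollary \ref{stirling}, a monomial module $W$ is filtered by $Q_d$-modules. Hence $kQ_d\tensor W$ is filtered by copies of $kQ_d$.
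\end{proof}

\subsection{Removing the base point}
Put $\op{H}_n=H_n(R^n,D_n;k)$ and $\op{H}'_n=H_{n-1}(R^n,D_n;k)$. We let $F$ act on $M_n$ by inner automorphisms.

\begin{lemma}\label{unbased}
There are isomorphisms of $\Gamma$-modules $\op{H}_{n+1}\cong H_1(F;M_n)$ and $\op{H}'_{n+1}\cong H_0(F;M_n)$, and $(R^{n+1},D_{n+1})$ has no other homology. The action on $\op{H}_n$ factors through $\Phi_n$.
\end{lemma}
\begin{proof}
Let $T$ be the universal cover of $R$, and let $\widetilde D\subset T\times R^n$ be the preimage of $D_{n+1}$. It is a union of subspaces, one for each pair of coordinates, and every intersection of these is isomorphic over $T$ to some $T\times R^j$. Since $T$ is contractible, Mayer--Vietoris shows that the inclusion of the fiber $(R^n,D_n\cup A_n)$ into $(T\times R^n,\widetilde D)$ is an isomorphism on homology. The lifts to $T$ of homotopy equivalences of $R$ act on the latter pair. Up to homotopy they form the group $\Aut(F)$, with the deck transformations as the inner automorphisms. The spectral sequence of the covering now gives $H_{n+j}(R^{n+1},D_{n+1};k)\cong H_j(F;M_n)$ equivariantly.

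For the last claim, note that $A_n$ has dimension $n-1$. So $\op{H}_n$ embeds in $M_n$, and Lemma \ref{faithful} applies.
\end{proof}

\section{Growth of Betti Numbers}\label{growthsec}

We now prove Theorem \ref{growth}. Keep the notation of Section \ref{stirsec} and assume $p>g+1$. Since $k\Phi_{d+1}$ is filtered by copies of $k\Phi_d$, Equation \ref{subadd} shows that
\[
b_{e,d}:=h_e(k\Phi_d)/|\Phi_d|
\]
is non-increasing in $d$; compare \cite{BLLS}. We \emph{define} $b_e(g;p)$ to be its limit, and will show that this number has the properties stated in the theorem.

\begin{lemma}\label{luck}
We have $b_e^{(2)}(g)\leq b_e(g;p)\leq b_e^{(2)}(g)+K/\log p$.
\end{lemma}
\begin{proof}
After inverting $(g+1)!$, each $\op{C}_e$ is the image of an idempotent matrix over the group ring, and the differentials are given by matrices. Clear the denominators. Then $h_e(V)$ is the rank on $V$ of one fixed matrix over $\Z\Gamma$ minus the ranks of two others. L\"uck's theorem \cite{Luck} says that, along a descending chain of finite index normal subgroups with trivial intersection, the normalized rational ranks of such a matrix converge to its von Neumann rank. Hence $h_e(\Q\Phi_d)/|\Phi_d|\to b_e^{(2)}(g)$. Universal coefficients give $h_e(\Q\Phi_d)\leq h_e(k\Phi_d)$, which proves the first inequality.

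Each of our matrices acts on a power of $\Z\Phi_d$ as an integer matrix of size at most $K|\Phi_d|$, whose rows have $\ell^1$-norm at most $K$. Let $r$ and $r_p$ be its ranks over $\Q$ and $\Fp$. A non-zero $r\times r$ minor has absolute value at most $K^r$ and is divisible by $p^{r-r_p}$. So $r-r_p\leq K|\Phi_d|/\log p$, which proves the second inequality.
\end{proof}

\begin{lemma}\label{upper}
We have $\dim\op{H}'_n=o(N_{g,n})$ and $\dim\op{H}_n\sim N_{g,n}$. For each finite dimensional $k\Phi_1$-module $W$,
\[
h_e(\op{H}_n\tensor W)\leq \big(b_e(g;p)+o(1)\big)\,N_{g,n}\dim W.
\]
\end{lemma}
\begin{proof}
Fix $d\geq 2$. The functor $H_1(F;-)$ is left exact, and for finite dimensional $L$ we have
\begin{equation}\label{chiF}
\dim H_1(F;L)-\dim H_0(F;L)=(g-1)\dim L.
\end{equation}

{\bf Claim:} $H_1(F;kQ_d)$ is filtered by copies of $k\Phi_d$.

Let $\widetilde\Gamma_d$ and $\Gamma_d$ be the kernels of the maps from $\Aut(F)$ and $\Gamma$ to $\Phi_d$. The module $kQ_d$ is induced from the $\widetilde\Gamma_d$-module $kJ_d$, and $\widetilde\Gamma_d$ contains the normal subgroup $F$. So $H_1(F;kQ_d)=\Ind_{\Gamma_d}^\Gamma H_1(F;kJ_d)$. Now $kJ_d$ is filtered by trivial modules. Hence $H_1(F;kJ_d)$ is filtered by submodules of $H$, on which $\Gamma_d$ acts trivially. This proves the claim.

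Fix $\epsilon>0$, take $n$ large, and let $L_i$ be the layers of $M_n$ given by Proposition \ref{regular}. Put $\delta=\epsilon+1/|J_d|$. Since $H_0(F;kQ_d)=k\Phi_d$,
\[
\dim \op{H}'_{n+1}\leq\sum_i\dim H_0(F;L_i)\leq\delta\dim M_n .
\]
We can make $\delta$ as small as we like, and $(g-1)\dim M_n=N_{g,n+1}$. With Equation \ref{chiF}, this proves the statements about dimensions.

The module $\op{H}_{n+1}=H_1(F;M_n)$ inherits a filtration with layers $V_i\subset H_1(F;L_i)$. By Equation \ref{chiF}, the codimensions of these inclusions add up to at most $\delta\dim M_n$. If $L_i\cong kQ_d$, then $H_1(F;L_i)\tensor W$ is filtered by copies of $k\Phi_d$, by the claim. The other $H_1(F;L_i)$ have total dimension at most $g\epsilon\dim M_n$. So Equation \ref{subadd} gives
\[
h_e(\op{H}_{n+1}\tensor W)\leq (b_{e,d}+K\delta)\,N_{g,n+1}\dim W .
\]
Let $n\to\infty$, then $\epsilon\to 0$, and then $d\to\infty$.
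\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
By (\ref{ss2}) and Lemmas \ref{unbased} and \ref{upper},
\[
\beta_{n+e-1}(\Delta_{g,n};\Fp)=h_e(\op{H}_n)+o(N_{g,n}).
\]
Lemma \ref{upper}, with $W=k$, bounds $h_e(\op{H}_n)$ from above. We show that it also gives the matching lower bound.

Choose a Sylow $p$-subgroup $S_1\subset\Phi_1$ and put $W=k[\Phi_1/S_1]$. Its dimension is prime to $p$, so $W=k\oplus W'$. The preimage $S$ of $S_1$ in $\Phi_n$ is a $p$-group, and $\op{H}_n$ is a $\Phi_n$-module. The $kS$-module $\op{H}_n\tensor kS$ is free of rank $\dim\op{H}_n$, and it is filtered by $|S|$ copies of $\op{H}_n$. Inducing to $\Phi_n$, we find that a free $k\Phi_n$-module of rank $\dim \op{H}_n$ is filtered by $|S|$ copies of $\op{H}_n\tensor W$. Hence
\[
h_e(\op{H}_n\tensor W)\geq b_{e,n}\dim\op{H}_n\dim W\geq b_e(g;p)\dim\op{H}_n\dim W .
\]
Subtracting the upper bound of Lemma \ref{upper} for $h_e(\op{H}_n\tensor W')$ leaves $h_e(\op{H}_n)\geq (b_e(g;p)-o(1))N_{g,n}$.

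So the limit exists and equals $b_e(g;p)$, which was estimated in Lemma \ref{luck}. Rational Betti numbers are at most mod $p$ Betti numbers, so letting $p\to\infty$ gives Equation \ref{rational}.
\end{proof}

\section{Homology in Genus $3$}\label{threesec}

In this section $g=3$. By Lemma \ref{cut} we may work with $\overline{\op{C}}$, which involves four graphs \cite[Figure 1]{BCGY2}:
\[
\begin{tabular}{l|c|c}
graph & edges & automorphisms\\ \hline
the banana (two vertices joined by four edges) & 4 & 48\\
a triangle with two sides doubled & 5 & 8\\
a square with two opposite sides doubled & 6 & 16\\
the tetrahedron & 6 & 24
\end{tabular}
\]
The boundary of the five-edged graph is a single banana, so $b_4^{(2)}(3)=0$. Since $\frac1{48}-\frac18+\frac1{16}+\frac1{24}=0$, we get $b_5^{(2)}(3)=b_6^{(2)}(3)$. It remains to show that there are no square summable cycles on trivalent graphs.

\subsection{The graph of tetrahedra}
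Let $B$ be a framed banana with vertices $v$ and $v'$. There are three ways to divide its edges into two pairs; number them $1,2,3$. Let $B_{ij}$ be the framed trivalent graph obtained by expanding $v$ according to the $i$th pairing and $v'$ according to the $j$th. It is a doubled square if $i=j$ and a tetrahedron otherwise. Every trivalent generator of $\overline{\op{C}}$ arises in this way. A tetrahedron arises from three bananas, namely its quotients by its three perfect matchings.

\begin{definition}
Let $\op{T}$ be the graph whose vertices are the framed tetrahedra, with one edge joining $B_{ij}$ to $B_{ji}$ for each framed banana $B$ and each unordered pair $i\neq j$. We say that these three edges of $\op{T}$ \emph{belong} to $B$.
\end{definition}

An embedded circle in a framed graph determines a conjugacy class in $F$ up to inversion. A banana has six embedded circles, which give six different classes. We call them its \emph{bigons}.

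\begin{lemma}\label{bigons}
A framed banana is determined by its set of bigons.
\end{lemma}
\begin{proof}
Let $B$ have edges $e_0\cdc e_3$, all oriented from $v$ to $v'$, and write a bar for reversal. The loops $c_i=e_0\overline e_i$, $i=1,2,3$, form a basis of $F$, and the bigons are the $c_i$ and the $c_i^{-1}c_j$. Suppose that $B'$ has the same bigons. Then these six elements have translation length $2$ on the universal cover of $B'$. If the axes of $c_i$ and $c_j$ were disjoint, $c_i^{-1}c_j$ would have translation length greater than $4$. So the three axes meet pairwise and, being subtrees of a tree, have a common vertex.

Use that vertex as base point. Then $c_i=f_i\overline{h}_i$ for edges $f_i\neq h_i$ of $B'$, oriented away from the base point. The word $c_i^{-1}c_j=h_i\overline f_if_j\overline h_j$ is not cyclically reduced, so $f_i=f_j$ or $h_i=h_j$. The three pairs $(f_i,h_i)$ are distinct and any two agree in one coordinate. Hence either all the $f_i$ agree or all the $h_i$ agree. In the first case $e_0\mapsto f_1$, $e_i\mapsto h_i$ is an isomorphism of framed graphs $B\to B'$. In the second case $e_0\mapsto\overline h_1$, $e_i\mapsto\overline f_i$ is one.
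\end{proof}

\begin{lemma}\label{components}
The graph $\op{T}$ has the following properties.
\begin{enumerate}
\item Every component is infinite.
\item The three edges belonging to a banana lie in three different components.
\item If $B\neq B'$, at most one component contains edges belonging to both.
\end{enumerate}
\end{lemma}
\begin{proof}
The four triangles of $B_{ij}$, for $i\neq j$, give the four bigons of $B$ which occur in the $i$th and $j$th pairings. The same holds for $B_{ji}$. So the set of classes of the four triangles is constant on each component of $\op{T}$. The three edges belonging to $B$ give three different sets, which proves (2). Any two of these sets together contain all six bigons of $B$, so (3) follows from Lemma \ref{bigons}.

For (1), let $\iota_B\in\Gamma$ be induced by the automorphism of $B$ which reverses each edge. It acts by $-1$ on homology, inverts every bigon of $B$, and exchanges $B_{ij}$ with $B_{ji}$. Take a framed tetrahedron with perfect matchings $m_1,m_2,m_3$, and let $B$ and $B'$ be its quotients by $m_1$ and $m_2$. Both $\iota_B$ and $\iota_{B'}$ preserve its component. The $4$-cycle $c=m_2\cup m_3$ is a bigon of $B'$, so $\iota_{B'}$ inverts its conjugacy class. In $B$, after numbering the edges, we have $c=e_0\overline e_1e_2\overline e_3$. Thus $\iota_B(c)=\overline e_0e_1\overline e_2e_3$, which is not a cyclic permutation of $c^{-1}=e_3\overline e_2e_1\overline e_0$. So $\iota_B\iota_{B'}$ is a non-trivial element of the kernel of $\Gamma\to GL_3(\Z)$. This kernel is torsion-free \cite{BT}, and vertex stabilizers are finite, so the component is infinite.
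\end{proof}

\subsection{A second moment estimate}

\begin{proposition}\label{moment}
We have $b_6^{(2)}(3)\leq 1/120$.
\end{proposition}
\begin{proof}
Orient $B_{ij}$ by listing the edges of $B$ in a fixed order, then the new edge at $v$, then the new edge at $v'$. The span $Y_B$ of the three vectors $B_{ij}-B_{ji}$ does not depend on these choices. We identify it with the space of antisymmetric $3\times 3$ matrices, and declare the three vectors to be orthonormal. Let $Y$ be the Hilbert sum of the $Y_B$. Up to signs, it has an orthonormal basis indexed by the edges of $\op{T}$. These edges form one orbit with stabilizers of order $16$, so $\dim_\Gamma Y=1/16$.

The matrices with zero row sums form a line in $Y_B$. It is spanned by a unit vector $x_B=3^{-1/2}(\pm f_1\pm f_2\pm f_3)$, where $f_1,f_2,f_3$ are the edges belonging to $B$. Let $X\subset Y$ be the closed span of the $x_B$, so that $\dim_\Gamma X=1/48$.

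Let $w$ be a square summable chain of trivalent graphs, and write $w^B_{ij}$ for the coefficient of $B_{ij}$. Define $\delta w\in Y$ to have components $(w^B_{ij}-w^B_{ji})_{ij}$. The map $\delta$ is bounded and equivariant, and it depends only on the coefficients of tetrahedra. If $\delta w=0$, their absolute values are constant on components of $\op{T}$, and so they vanish by Lemma \ref{components}(1). The closure of the image of $\delta$ therefore has dimension $1/24$.

Let $\Pi$ be the orthogonal projection onto the complement of this image. Its trace is $\frac1{16}-\frac1{24}=\frac1{48}$. Since $\Pi$ is an equivariant projection, for each edge $f$ of $\op{T}$ we have
\[
\Pi_{ff}=\frac{16}{48}=\frac13\qquad\text{and}\qquad\sum_{f'\neq f}|\Pi_{ff'}|^2=\frac13-\frac19=\frac29 .
\]
Moreover $\Pi_{ff'}=0$ unless $f$ and $f'$ lie in the same component.

Now suppose that $w$ is a cycle. Consider the coefficients in $dw$ of the six graphs obtained by expanding one vertex of $B$. Their vanishing says that the matrix $(w^B_{ij})$ has zero row sums and zero column sums. It follows that $\delta w\in X$. It also follows that $w$ is determined by the coefficients of tetrahedra, and hence by $\delta w$. Let $A$ be the compression of $\Pi$ to $X$. We have shown that the space of cycles injects into $\ker A$.

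The matrix entries of $A$ are $A_{BB'}=\langle\Pi x_B,x_{B'}\rangle$. By Lemma \ref{components}(2), $A_{BB}=1/3$. By parts (2) and (3), for $B'\neq B$ at most one of the nine terms $\pm\frac13\Pi_{ff'}$ in $A_{BB'}$ is non-zero. Therefore
\[
(A^2)_{BB}=\frac19+3\cdot\frac19\cdot\frac29=\frac5{27}.
\]
Let $\tau$ be the normalized trace on equivariant operators on $X$, given by any diagonal entry. Let $P$ be the projection onto $(\ker A)^\perp$. The Cauchy--Schwarz inequality gives $\tau(A)^2\leq\tau(A^2)\tau(P)$, so $\tau(P)\geq 3/5$. Hence $\dim_\Gamma\ker A\leq\frac25\cdot\frac1{48}=\frac1{120}$.
\end{proof}

\subsection{Denominators}
To finish we use the following case of the Atiyah conjecture. It was proved by Fisher and Ng, building on the work of Farkas and Linnell \cite{FL} on congruence subgroups.

\begin{theorem}[{\cite[Theorem 1.3 and the paragraph after it]{FN}}]\label{atiyah}
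Let $p$ be an odd prime and let $\Gamma(p)$ be the kernel of $\Out(F_g)\to GL_g(\Fp)$. Every matrix over $\mathbb{C}[\Gamma(p)]$ has integer von Neumann rank.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{three}]
Restriction to a subgroup of finite index multiplies von Neumann dimensions by the index. So $[\Gamma:\Gamma(p)]\,b_6^{(2)}(3)$ is an integer for every odd prime $p$. The index is $2|SL_3(\Fp)|$, which is $2^5\cdot 3^3\cdot 13$ for $p=3$ and $2^6\cdot 3\cdot 5^3\cdot 31$ for $p=5$. The greatest common divisor of these numbers is $96$. Thus $b_6^{(2)}(3)$ is a multiple of $1/96$, and it is zero by Proposition \ref{moment}.

By (\ref{ss2}), $\Delta_{3,n}$ has reduced homology in degrees $n+e-1$ for only boundedly many $e$. The statement about its total Betti number now follows from Equation \ref{rational}.
\end{proof}

\section{Application to Higher Genus}\label{topsec}

In this section we prove Theorem \ref{top}. By Theorem \ref{three} we may assume $g\geq 4$. Put
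\begin{equation}\label{params}
r=\left\lfloor\frac{g}{10^4\log 2g}\right\rfloor\qquad\text{and}\qquad \ell=6\lceil 37\log 2g\rceil .
\end{equation}

\subsection{The complex of pieces}

\begin{definition}
A \emph{piece} of a stable graph $G$ is a core subgraph $P$ of genus $3$ with at most $\ell$ outer flags. Here an outer flag is a flag of $G$ which is adjacent to a vertex of $P$ but does not lie in $P$. Let $\op{K}(G)$ be the simplicial complex whose simplices are the sets of pairwise vertex-disjoint pieces.
\end{definition}

Let $f$ be an edge of $G$ which is not a loop. A piece of $G/f$ lifts to a unique core subgraph of $G$ with the same fundamental group: take the same edges, and add $f$ if they meet both of its endpoints. Lifting does not increase the number of outer flags, and it preserves disjointness. So $\op{K}(G/f)$ is a subcomplex of $\op{K}(G)$, compatibly with further contractions.

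\begin{lemma}\label{connected}
If $G$ is a stable graph of genus $g$ with at least $3g-3-r$ edges, then $\widetilde H^j(\op{K}(G);k)=0$ for all $j<r$ and every field $k$.
\end{lemma}
\begin{proof}
The graph $G$ has at least $2g-2-r$ vertices. Its vertices of valence greater than $3$ have total valence at most $4r$. A piece with $v$ vertices has $v+2$ edges, so $3v\leq 2(v+2)+\ell$. Its vertices therefore have total valence at most $3\ell+12$.

Take at most $2r$ pieces. Let $S$ consist of their vertices together with all vertices of valence greater than $3$. The total valence $s$ of $S$ is at most $r(6\ell+28)$, and $|S|\leq s$. By Equation \ref{params},
\[
7s+r\leq r(42\ell+197)\leq r\,(9324\log 2g+449)\leq g<2g-2 .
\]
So more than $6s$ vertices lie outside $S$, and Lemma \ref{short} gives a piece disjoint from $S$. Now apply Lemma \ref{flag}.
\end{proof}

\subsection{Reduction to genus $3$}
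Let $k=\overline{\mathbb{F}}_p$, where $p$ is sufficiently large in terms of $g$. Form the double complex
\[
\op{D}_{e,q}=\bigoplus_G\det(E(G))\tensor \widetilde C^{\,q-1}(\op{K}(G);k),\qquad q\geq 0,
\]
where $G$ runs over framed stable graphs with $e$ edges. A generator is a framed graph with a set of $q$ disjoint pieces. One differential contracts edges and restricts cochains, and the other is the simplicial coboundary. Both lower the total degree $e-q$ by one, and $\op{D}_{\ast,0}=\op{C}\tensor k$. Write $\op{D}(V)=\op{D}\tensor_{k\Gamma}V$.

We use a prime for objects attached to genus $3$. Thus $\Phi'_d$ is a quotient of $\Out(F_3)$, and $b'_{e,d}\to b_e(3;p)$ as $d\to\infty$.

\begin{lemma}\label{rows}
For $q\geq 1$, the total dimension of the homology of $\op{D}_{\ast,q}(k\Phi_d)$ under edge contraction is at most $K|\Phi_d|\sum_e b'_{e,d}$.
\end{lemma}
\begin{proof}
Since $q$ is invertible in $k$, this complex is a direct summand of the complex in which one of the $q$ pieces, say $P$, is distinguished. Filter the latter by the number of edges outside $P$. In the associated graded only edges of $P$ are contracted. Every edge of $P$ which is not a loop may be contracted, since this changes neither the outer flags nor the other pieces.

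The associated graded therefore splits over the isomorphism type $\Theta$ of the graph $G/P$, equipped with its special vertex and its $q-1$ remaining pieces. There are at most $K$ such types. Fix one, and number the $m$ flags at its special vertex, where $1\leq m\leq\ell$. Then $P$ becomes an arbitrary $m$-pointed core graph of genus $3$.

Let $\Lambda$ be the group of homotopy classes of self-equivalences of a rose with three petals and $m$ legs, relative to the ends of the legs. This is the group $\Gamma_{3,m}$ of \cite{CHKV}. Let $\op{L}$ be the complex spanned by $m$-pointed core graphs of genus $3$ with a framing relative to the $m$ points. It consists of projective $k\Lambda$-modules. Insert the rose with legs at the special vertex of $\Theta$ and frame the result. Extension by the identity then gives a homomorphism $\Lambda\to\Gamma$. Up to a shift and a sign character, the summand of $\Theta$ is the complex of coinvariants of $\Aut(\Theta)$ on $\op{L}\tensor_{k\Lambda}k\Phi_d$. Since $p$ is large, it suffices to bound the homology of $\op{L}\tensor_{k\Lambda}k\Phi_d$.

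{\bf Claim:} As a $\Lambda$-module, $k\Phi_d$ is filtered by copies of $k\Phi'_d$.

Here $\Lambda$ acts on $k\Phi'_d$ through the surjection $\Lambda\to\Out(F_3)$ which forgets the legs. Use the end of a leg as base point, and let $F'\subset F$ be the free factor carried by the rose. An element $\phi\in\Lambda$ gives an automorphism of $F$ preserving $F'$. Suppose that it acts on $F/F_{(d)}$ as conjugation by $x$. Applying a retraction $\rho\colon F\to F'$, we see that it acts on $F'/F'_{(d)}$ as conjugation by $\rho(x)$. So the image $\Psi$ of $\Lambda$ in $\Phi_d$ surjects onto $\Phi'_d$. An element of the kernel acts trivially on $H_1(F';\Fp)$. Like every element of $\Lambda$, it also acts trivially on $H_1(F;\Fp)/H_1(F';\Fp)$. It is thus unipotent in $\Phi_1$, and has $p$-power order in $\Phi_d$. Hence $k\Psi$ is filtered by copies of $k\Phi'_d$, and the claim follows.

Finally, $\op{L}\tensor_{k\Lambda}k\Phi'_d$ is the genus $3$ complex $\op{C}^m(k\Phi'_d)$. The homology of the $m$th power of a rose with three petals is a $\Phi'_d$-module of total dimension $4^m$, so its tensor product with $k\Phi'_d$ is free of rank $4^m$. By (\ref{ss1}), the homology of $\op{C}^m(k\Phi'_d)$ has dimension at most $4^m|\Phi'_d|\sum_e b'_{e,d}$. The filtration in the claim has $|\Phi_d|/|\Phi'_d|$ layers, which gives the lemma.
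\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
Let $j\geq 3g-3-r$ and $V=k\Phi_d$. If $\op{D}_{e,q}\neq 0$ and $e-q=j$, then $q\leq r$ and $e\geq 3g-3-r$. Take homology first with respect to the simplicial coboundary. Lemma \ref{connected} shows that the total complex of $\op{D}(V)$ has no homology in degree $j$. So $H_j(\op{C}(V))$ injects into the homology of the subcomplex where $q\geq 1$. Applying Lemma \ref{rows} to each $q$ gives $b_{j,d}\leq K\sum_e b'_{e,d}$.

Let $d\to\infty$. By Lemma \ref{luck} and Theorem \ref{three},
\[
b_j^{(2)}(g)\leq b_j(g;p)\leq K\sum_e b_e(3;p)\leq \frac{K}{\log p}.
\]
This holds for all large $p$, so $b_j^{(2)}(g)=0$. The statement about $\Delta_{g,n}$ follows from Equation \ref{rational}.
\end{proof}

\subsection{The middle degree}\label{conjsec}
Theorem \ref{top} leaves open where the homology required by Equation \ref{euler} does lie. We propose the following answer.

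\begin{conjecture}\label{middle}
For $g\geq 2$ we have $b_e^{(2)}(g)=0$ unless $2e=5g-4$.
\end{conjecture}

We have proved this for $g=2$ and $g=3$, and for $e$ near $3g-3$. The remaining evidence is numerical. The sum $\sum_e(-1)^{e-1}b^{(2)}_e(g)$ is the orbifold Euler characteristic of the graph complex, which is $B_g/(g(g-1))$ by \cite{Kont}. The conjecture would explain both why this vanishes for odd $g$ and why its sign is $(-1)^{g/2+1}$ for even $g$.

Together with Equations \ref{euler} and \ref{rational}, Conjecture \ref{middle} would give
\[
\beta_{n+5g/2-3}(\Delta_{g,n};\Q)\sim |B_g|\,\frac{(n+g-2)!}{g!}
\]
for even $g$, with every other Betti number $o(N_{g,n})$. The first open case predicts that $\beta_{n+7}(\Delta_{4,n};\Q)\sim (n+2)!/720$.

\appendix

\section{Two Lemmas on Graphs}

The first lemma is a ball growing argument, in the spirit of the bound of Erd\H{o}s and P\'osa on disjoint cycles \cite{EP}. We keep the value of $\ell$ from Equation \ref{params}.

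\begin{lemma}\label{short}
Let $G$ be a stable graph of genus $g\geq 3$. Let $S$ be a set of vertices of total valence $s$ which contains every vertex of valence greater than $3$. If more than $6s$ vertices lie outside $S$, then $G$ has a piece disjoint from $S$.
\end{lemma}
\begin{proof}
Suppose there is no such piece. Let $U=V(G)\setminus S$ and $t_0=\ell/6$. Consider a ball of radius at most $t_0$ in the subgraph induced on some subset of $U$, and regard the ball as an induced subgraph. We claim that its genus is at most $2$. Otherwise, take a tree of shortest paths from the center and three edges outside this tree. Join their endpoints to the center within the tree, and prune leaves. This gives a core subgraph of genus $3$ with $v\leq\ell+1$ vertices, all trivalent in $G$. It has $3v-2(v+2)\leq\ell$ outer flags, so it is a piece.

Now grow balls $C_0\subset C_1\subset\cdots$ around a vertex of $U$. Let $\partial_t$ be the number of edges from $C_t$ to the rest of $U$. If $t<t_0$ and $\partial_t>0$, then the bound on the genus of $C_{t+1}$ gives
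\[
|C_{t+1}|-|C_t|\geq\max(1,\partial_t-2)\geq\partial_t/3 .
\]
Since $(37/36)^{t_0}\geq 2g>|U|$, there is some $t<t_0$ with $\partial_t\leq|C_t|/12$. Remove this $C_t$ and repeat in what remains of $U$. In the end $U$ is partitioned into connected clusters of genus at most $2$, with at most $|U|/12$ edges between different clusters.

A cluster $C$ has at least $|C|-2$ outer flags. It also has at least one, since $G$ is connected and has genus greater than $2$. So it has at least $|C|/3$. Summing over the clusters gives $|U|/3\leq |U|/6+s$, contrary to the assumption that $|U|>6s$.
\end{proof}

The second lemma is due to Chudnovsky and Meshulam; see \cite{Mesh}. We include the short proof.

\begin{lemma}\label{flag}
Let $\op{K}$ be the clique complex of a finite non-empty simple graph in which every set of at most $2r$ vertices has a common neighbor. Then $\widetilde H_j(\op{K};k)=0$ for $j<r$.
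\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $u$ and $v$ be distinct non-adjacent vertices, and let $\op{K}'$ be the clique complex obtained by adding the edge $uv$. It still satisfies the hypothesis. The quotient $\op{K}'/\op{K}$ is homotopy equivalent to the double suspension of the clique complex on the common neighbors of $u$ and $v$, and this last complex satisfies the hypothesis for $r-1$. So $H_j(\op{K}',\op{K};k)=0$ for $j\leq r$, and $\op{K}$ and $\op{K}'$ have the same homology in degrees below $r$. After adding all missing edges we reach a simplex.
\end{proof}

\begin{thebibliography}{BCGY2}

\bibitem[BT]{BT} G.~Baumslag and T.~Taylor, \emph{The centre of groups with one defining relator}, Math. Ann. 175 (1968).

\bibitem[BLLS]{BLLS} N.~Bergeron, P.~Linnell, W.~L\"uck and R.~Sauer, \emph{On the growth of Betti numbers in $p$-adic analytic towers}, Groups Geom. Dyn. 8 (2014).

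\bibitem[BCGY1]{BCGY1} C.~Bibby, M.~Chan, N.~Gadish and C.~H.~Yun, \emph{Homology representations of compactified configurations on graphs applied to $\mathcal{M}_{2,n}$}, Exp. Math. (2023).

\bibitem[BCGY2]{BCGY2} C.~Bibby, M.~Chan, N.~Gadish and C.~H.~Yun, \emph{A Serre spectral sequence for the moduli space of tropical curves}, arXiv:2307.01960.

\bibitem[BK]{BK} R.~M.~Bryant and L.~G.~Kov\'acs, \emph{Tensor products of representations of finite groups}, Bull. London Math. Soc. 4 (1972).

\bibitem[Ch]{Chan} M.~Chan, \emph{Topology of the tropical moduli spaces $\Delta_{2,n}$}, Beitr. Algebra Geom. 63 (2022).

\bibitem[CFGP]{CFGP} M.~Chan, C.~Faber, S.~Galatius and S.~Payne, \emph{The $S_n$-equivariant top weight Euler characteristic of $\mathcal{M}_{g,n}$}, Amer. J. Math. 145 (2023).

\bibitem[CGP]{CGP} M.~Chan, S.~Galatius and S.~Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, in: Facets of Algebraic Geometry, Vol.~I, Cambridge Univ. Press, 2022.

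\bibitem[CGV]{CGV} J.~Conant, F.~Gerlits and K.~Vogtmann, \emph{Cut vertices in commutative graphs}, Q. J. Math. 56 (2005).

\bibitem[CHKV]{CHKV} J.~Conant, A.~Hatcher, M.~Kassabov and K.~Vogtmann, \emph{Assembling homology classes in automorphism groups of free groups}, Comment. Math. Helv. 91 (2016).

\bibitem[CV]{CV} M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986).

\bibitem[EP]{EP} P.~Erd\H{o}s and L.~P\'osa, \emph{On the maximal number of disjoint circuits of a graph}, Publ. Math. Debrecen 9 (1962).

\bibitem[FL]{FL} D.~R.~Farkas and P.~A.~Linnell, \emph{Congruence subgroups and the Atiyah conjecture}, Contemp. Math. 420 (2006).

\bibitem[FN]{FN} S.~P.~Fisher and A.~Ng, \emph{Outer automorphism groups and the Atiyah Conjecture}, arXiv:2606.19606.

\bibitem[GH]{GH} N.~Gadish and L.~Hainaut, \emph{Configuration spaces on a wedge of spheres and Hochschild--Pirashvili homology}, arXiv:2202.12494.

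\bibitem[Gr]{Gro} E.~K.~Grossman, \emph{On the residual finiteness of certain mapping class groups}, J. London Math. Soc. (2) 9 (1974).

\bibitem[GS]{GS} L.~Guerrero S\'anchez and H.~Souza, \emph{Asymptotics of rational representations for algebraic groups}, arXiv:2405.17360.

\bibitem[Ko]{Kont} M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, in: The Gelfand Mathematical Seminars, 1990--1992, Birkh\"auser, 1993.

\bibitem[L\"u]{Luck} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994).

\bibitem[LS]{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem[Me]{Mesh} R.~Meshulam, \emph{Domination numbers and homology}, J. Combin. Theory Ser. A 102 (2003).

\bibitem[Mo]{Mor} T.~Moriyama, \emph{The mapping class group action on the homology of the configuration spaces of surfaces}, J. London Math. Soc. (2) 76 (2007).

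\bibitem[TW]{TW} V.~Turchin and T.~Willwacher, \emph{Commutative hairy graphs and representations of $\mathrm{Out}(F_r)$}, J. Topol. 10 (2017).

\bibitem[Wa]{Ward} B.~C.~Ward, \emph{Stirling decomposition of graph homology in genus $1$}, arXiv:2308.04229.

\end{thebibliography}

\end{document}
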